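\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newenvironment{Proof}
{\begin{trivlist} \item[]{\bf Proof. }}%
{\hspace*{\fill}$\blacksquare$\end{trivlist}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}_1}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{\bf A min--max proof of the convergence of eigenvalues \\
in the Thomas--Fermi approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the linearization of the one-dimensional Gross--Pitaevskii
equation with a parabolic potential, with the ground state replaced by its
Thomas--Fermi profile. Gallo and Pelinovsky proved that the rescaled
eigenvalues of this problem tend to $2n(n+1)$ at the rate
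$\eps^{1/3-\delta}$, by means of resolvent estimates and Airy asymptotics.
We give a short proof based on the min--max principle, Legendre polynomials
and one elementary inequality near the edge of the condensate. It yields
the better rate $\eps^{2/3}$, which we show to be optimal.
\end{abstract}

\section{Introduction}

A repulsive Bose--Einstein condensate in an elongated harmonic trap is
modelled by the Gross--Pitaevskii equation
$$
i u_t + \eps^2 u_{xx} + (1-x^2) u - |u|^2 u = 0, \qquad x \in \R .
$$
As $\eps \to 0$, its ground state $\eta_\eps$ approaches the Thomas--Fermi
profile $\eta_0 = (1-x^2)_+^{1/2}$; see \cite{IM,GP2,KS} for precise results
in various dimensions. Linearizing at $\eta_\eps$ and then substituting
$\eta_0$ for $\eta_\eps$ in the coefficients, one arrives at the spectral
problem studied by Gallo \& Pelinovsky \cite{GP},
\begin{equation}
\label{problem}
-\eps^2 u'' + (V+W) u = -\lambda w, \qquad
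-\eps^2 w'' + V w = \lambda u,
\end{equation}
where
$$
V(x) = (x^2-1)_+, \qquad W(x) = 2(1-x^2)_+ .
$$
The functions $u$ and $w$ belong to $L^2(\R)$ and are $\mathcal{C}^1$ across
$x = \pm 1$.

With $\lambda^2 = -\eps^2 \gamma$, the formal limit of (\ref{problem}) is
$-W w'' = \gamma w$ on $(-1,1)$, with $w(\pm 1) = 0$. Its eigenvalues are
$$
\gamma_n = 2n(n+1), \qquad n \geq 1,
$$
the one-dimensional counterpart of the hydrodynamic spectrum of Stringari
\cite{S}. We prove the following result.

\medskip

{\bf Main Theorem.} {\em For every $\eps > 0$, the spectrum of
(\ref{problem}) is purely discrete. It is formed by the eigenvalues
$\lambda = \pm i \eps \gamma_{n,\eps}^{1/2}$, $n \geq 1$, where
$0 < \gamma_{1,\eps} \leq \gamma_{2,\eps} \leq \cdots$ are repeated according
to multiplicity. For each $n \geq 1$ there is $C_n > 0$ such that
$$
|\gamma_{n,\eps} - \gamma_n| \leq C_n \eps^{2/3}
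$$
for all sufficiently small $\eps > 0$. In particular,
$\gamma_{n,\eps} \to \gamma_n$ as $\eps \to 0$.}

\medskip

{\bf Remark.} {\em The Main Theorem of \cite{GP} is this statement with
$\eps^{1/3-\delta}$, $\delta > 0$, in place of $\eps^{2/3}$. The computations
in \cite{GP} suggested the rate $\eps^2$, but Theorem \ref{sharp} below shows
that the exponent $2/3$ cannot be raised. As in \cite{GP}, no claim is made
about the linearization with the exact coefficient $\eta_\eps$.}

\medskip

The proof in \cite{GP} is the only earlier one that we know. It establishes
the convergence in norm of a non-self-adjoint product of two resolvents. This
takes a series of $L^2$ and $L^\infty$ resolvent bounds, a WKB construction
with Airy functions, and extensions of the operators to dual spaces. The limit
spectrum is then found from the hypergeometric equation, and a further
argument gives the rate. Here we only estimate a Rayleigh quotient, once from
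above and once from below, and each estimate comes with its rate. No result of
\cite{GP} is used. Several ingredients do have earlier sources.

\begin{itemize}
\item The reduction of (\ref{problem}) to a compact self-adjoint operator
appears in \cite[Section 3.1]{GP}, where it serves to show that the
$\gamma_{n,\eps}$ are positive. Variational principles for systems of this
form go back to Thouless \cite{T}; see Bai \& Li \cite{BL} for the matrix
theory.

\item The limit problem becomes Legendre's equation for $w'$, as noted by
Kevrekidis \& Pelinovsky \cite{KP}. Lemma \ref{legendre} is the corresponding
Parseval identity.

\item The width $\eps^{2/3}$ of the boundary layer is well known, and
estimates akin to Lemma \ref{layer} occur within the proof of
\cite[Lemma 2.2]{GP}. The splitting in Section \ref{s-lower} is the classical
one from Dirichlet's principle.
\end{itemize}

Section 2 contains three short lemmas, from which the Main Theorem is deduced
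in Section 3. Section 4, which is not needed for the Main Theorem, shows that
the rate is optimal.

\paragraph{Notations.} We put $h = \eps^{2/3}$, so that $\eps^2 = h^3$. The
scalar product of $L^2(\R)$ is $\langle \cdot,\cdot \rangle$, integrals
without limits are over $\R$, and
$\cH = \{ f \in H^1(\R) : xf \in L^2(\R) \}$. We write $A \lesssim B$ if
$A \leq CB$ with $C$ depending only on $n$.

\section{Preliminaries}

\subsection{The operators $L$ and $M$}

For each $\eps > 0$, the quadratic forms
$$
Q_L(f) = \int \left( |f'|^2 + h^{-3} V |f|^2 \right) dx, \qquad
Q_M(f) = h^3 Q_L(f) + \int W |f|^2 dx
$$
are closed on $\cH$ and vanish only at $f = 0$, and $\cH$ is compactly
embedded in $L^2(\R)$. The associated self-adjoint operators
$$
L = -\partial_x^2 + \eps^{-2} V, \qquad M = \eps^2 L + W
$$
are therefore positive and have compact inverses. Since $W$ is bounded, they
have the same domain $D \subset H^2_{\rm loc}(\R) \subset \mathcal{C}^1(\R)$.
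Problem (\ref{problem}) is the spectral problem for the operator
$J(u,w) = (\eps^2 L w, -Mu)$ in $L^2(\R) \times L^2(\R)$, with domain
$D \times D$.

\begin{lem}
\label{minmax}
For every $\eps > 0$, the spectrum of $J$ is purely discrete and equals
$\{ \pm i \eps \gamma_{n,\eps}^{1/2} : n \geq 1 \}$, where
\begin{equation}
\label{rayleigh}
\gamma_{n,\eps} = \min_{E \subset \cH,\ \dim E = n} \;\;
\max_{w \in E \setminus \{0\}} \;
\frac{Q_L(w)}{\langle M^{-1} w, w \rangle} > 0 .
\end{equation}
Moreover, for every $w \in L^2(\R)$,
\begin{equation}
\label{dual}
\langle M^{-1} w, w \rangle
= \max_{u \in \cH \setminus \{0\}} \frac{|\langle u, w \rangle|^2}{Q_M(u)} .
\end{equation}
\end{lem}

\begin{Proof}
The inverse $J^{-1}(f,g) = (-M^{-1} g, \eps^{-2} L^{-1} f)$ is compact, so the
spectrum of $J$ consists of isolated nonzero eigenvalues of finite
multiplicity. For $\lambda \neq 0$ and $\gamma = -\lambda^2/\eps^2$, system
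(\ref{problem}) is equivalent to $u = -\lambda M^{-1} w$ and
$Lw = \gamma M^{-1} w$. In terms of $z = L^{1/2} w$, the last equation reads
$$
z = \gamma K z, \qquad K = L^{-1/2} M^{-1} L^{-1/2} .
$$
The operator $K$ is compact, self-adjoint, positive and injective. Hence the
admissible values of $\gamma$ are the reciprocals $\gamma_{n,\eps}$ of its
eigenvalues $\mu_1 \geq \mu_2 \geq \cdots > 0$. By the Courant--Fischer
principle \cite[Chapter 28]{Lax},
$$
\mu_n = \max_{\dim F = n} \; \min_{z \in F \setminus \{0\}}
\frac{\langle Kz, z \rangle}{\langle z, z \rangle} .
$$
This is (\ref{rayleigh}), because $L^{1/2}$ is a bijection from $\cH$ onto
$L^2(\R)$, with $\langle z,z \rangle = Q_L(w)$ and
$\langle Kz,z \rangle = \langle M^{-1} w, w \rangle$. Finally, (\ref{dual}) is
the Cauchy--Schwarz inequality for
$\langle u,w \rangle = \langle M^{1/2} u, M^{-1/2} w \rangle$, with equality
at $u = M^{-1} w$.
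\end{Proof}

Since $L$ and $M$ have real coefficients, (\ref{rayleigh}) and (\ref{dual})
also hold over real-valued functions. From now on all functions are real.

\subsection{The limit problem}

Let $P_k$ be the Legendre polynomial of degree $k$, normalized in $L^2(-1,1)$.
The family $(P_k)_{k \geq 0}$ is an orthonormal basis, and Legendre's equation
states that $-(W P_k')' = \gamma_k P_k$ on $(-1,1)$.

\begin{lem}
\label{legendre}
If $v \in H^1_0(-1,1)$ and $c_k = \int_{-1}^1 v' P_k \, dx$, then
$$
\int_{-1}^1 (v')^2 dx = \sum_{k \geq 1} c_k^2, \qquad
\int_{-1}^1 \frac{v^2}{W} dx = \sum_{k \geq 1} \frac{c_k^2}{\gamma_k} .
$$
\end{lem}

\begin{Proof}
As $c_0 = 0$, the first formula is Parseval's identity. For $k \geq 1$ let
$v_k = -W P_k'/\gamma_k$. Then $v_k' = P_k$ and $v_k(\pm 1) = 0$, and an
integration by parts gives
$\int_{-1}^1 v_j v_k W^{-1} dx = \delta_{jk}/\gamma_k$. Integrating the
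expansion of $v'$, we see that $\sum c_k v_k$ converges uniformly to $v$. It
is also a convergent orthogonal series in $L^2((-1,1), dx/W)$, whence the
second formula.
\end{Proof}

\subsection{The boundary layer}

From now on $0 < h < 1$, and $\Omega = \{ x \in \R : |x| \geq 1-h \}$.

\begin{lem}
\label{layer}
For every $f \in \cH$,
$$
f(\pm 1)^2 \leq 6 h \, Q_L(f), \qquad
\int_\Omega f^2 dx \leq 25 h^2 Q_L(f) .
$$
\end{lem}

\begin{Proof}
We may assume $Q_L(f) = 1$. Since $V \geq 2h$ for $|x| \geq 1+h$,
\begin{equation}
\label{tail}
\int_{|x| \geq 1+h} f^2 dx \leq \frac{h^2}{2} .
\end{equation}
Thus $f(y)^2 \leq h/2$ at some point $y \in [1+h, 1+2h]$. If $|x-1| \leq h$,
the Cauchy--Schwarz inequality gives
$$
|f(x)| \leq |f(y)| + |x-y|^{1/2} \| f' \|_{L^2}
\leq \sqrt{h/2} + \sqrt{3h} \leq \sqrt{6h} .
$$
The same holds if $|x+1| \leq h$. This proves the first bound. For the second,
integrate $f^2 \leq 6h$ over these two intervals, of total length $4h$, and
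add (\ref{tail}).
\end{Proof}

\section{Proof of the Main Theorem}

Lemma \ref{minmax} describes the spectrum. It remains to fix $n \geq 1$ and to
bound the right-hand side of (\ref{rayleigh}).

\subsection{Upper bound on $\gamma_{n,\eps}$}
\label{s-upper}

We use the $n$-dimensional space of functions $w = Wp$, where $p$ is a
polynomial of degree less than $n$. Normalize $p$ by $\int W p^2 dx = 1$. All
norms on this space of polynomials are equivalent, so $|p| + |p'| \lesssim 1$
on $[-3,3]$.

The function $w$ vanishes for $|x| \geq 1$, and on $(-1,1)$ its derivative is
a polynomial of degree at most $n$. By Lemma \ref{legendre},
\begin{equation}
\label{trial}
Q_L(w) = \int_{-1}^1 (w')^2 dx \leq \gamma_n \int_{-1}^1 \frac{w^2}{W} dx
= \gamma_n .
\end{equation}
Let $\chi$ be the continuous function equal to $1$ for $|x| \leq 1+h$, equal
to $0$ for $|x| \geq 1+2h$, and affine on the two intervals in between. Put
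$u = \chi p$. The functions $(\chi')^2$ and $h^{-3} V \chi^2$ are at most
$8h^{-2}$ and are supported in a set of length $4h$, so
$Q_L(u) \lesssim h^{-1}$. Therefore
$$
\langle u,w \rangle = 1, \qquad Q_M(u) - 1 = h^3 Q_L(u) \lesssim h^2 .
$$
By (\ref{dual}) and (\ref{trial}), the quotient in (\ref{rayleigh}) is at most
$\gamma_n Q_M(u)$. Hence
\begin{equation}
\label{upper}
\gamma_{n,\eps} - \gamma_n \lesssim h^2 .
\end{equation}

\subsection{Lower bound on $\gamma_{n,\eps}$}
\label{s-lower}

We first replace $M$ by a multiplication operator. Let
$m = W + \frac{h}{25} \mathbf{1}_\Omega > 0$. Lemma \ref{layer} gives
$Q_M(u) \geq \int m u^2 dx$ for all $u \in \cH$. Thus, by (\ref{dual}) and the
Cauchy--Schwarz inequality,
\begin{equation}
\label{weight}
\langle M^{-1} w, w \rangle \leq \int \frac{w^2}{m} dx .
\end{equation}

Any $n$-dimensional subspace $E \subset \cH$ contains a function $w \neq 0$
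with $\int_{-1}^1 w' P_k \, dx = 0$ for $1 \leq k < n$. Write $w = v + r$,
where $r$ is affine on $[-1,1]$ and $r = w$ for $|x| \geq 1$. Then $v$
vanishes for $|x| \geq 1$ and $r'$ is constant on $(-1,1)$, so
$\int v' r' dx = 0$ and
$$
Q_L(w) = A + B, \qquad A = \int_{-1}^1 (v')^2 dx, \quad B = Q_L(r) .
$$
We estimate the three terms of $\int (v+r)^2 m^{-1} dx$.

\paragraph{The term $v^2$.} Constants are orthogonal to $P_k$ for $k \geq 1$,
so $\int_{-1}^1 v' P_k \, dx = 0$ for $1 \leq k < n$. Since $m \geq W$, Lemma
\ref{legendre} gives
$$
\int \frac{v^2}{m} dx \leq \frac{A}{\gamma_n} .
$$

\paragraph{The term $2vr$.} On $[-1,1]$ we have
$$
r^2 \leq 6hB, \qquad v^2 \leq (1-|x|) A, \qquad m \geq 2(1-|x|) .
$$
The first bound follows from Lemma \ref{layer}, because $r$ is affine, and the
second from $v(\pm 1) = 0$ and the Cauchy--Schwarz inequality. Hence
$$
2 \int \frac{|vr|}{m} dx
\leq \sqrt{6hAB} \int_{-1}^1 \frac{dx}{\sqrt{1-|x|}}
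= 4 \sqrt{6hAB} \leq 48 \gamma_n h A + \frac{B}{2\gamma_n} .
$$

\paragraph{The term $r^2$.} We use the same pointwise bounds for $|x| < 1-h$,
and Lemma \ref{layer} on $\Omega$:
$$
\int \frac{r^2}{m} dx
\leq 6hB \int_{|x| < 1-h} \frac{dx}{2(1-|x|)}
+ \frac{25}{h} \int_\Omega r^2 dx
\leq \left( 6 \log \frac{1}{h} + 625 \right) h B
\leq \frac{B}{2\gamma_n} ,
$$
provided $h$ is smaller than a constant depending only on $n$.

\medskip

Adding the three estimates and using (\ref{weight}), we obtain
$$
\langle M^{-1} w, w \rangle
\leq \left( \gamma_n^{-1} + 48 \gamma_n h \right) Q_L(w) .
$$
Since $E$ was arbitrary, (\ref{rayleigh}) yields
\begin{equation}
\label{lower}
\gamma_{n,\eps} \geq \frac{\gamma_n}{1 + 48 \gamma_n^2 h}
\geq \gamma_n - 48 \gamma_n^3 h .
\end{equation}
As $h = \eps^{2/3}$, the bounds (\ref{upper}) and (\ref{lower}) prove the Main
Theorem. \hfill $\blacksquare$

\section{Optimality of the convergence rate}

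A slight dilation of the trial functions of Section \ref{s-upper} lowers the
quotient in (\ref{rayleigh}) by an amount of order $h$.

\begin{theo}
\label{sharp}
For each $n \geq 1$ there is $\kappa_n > 0$ such that
$\gamma_{n,\eps} \leq \gamma_n - \kappa_n \eps^{2/3}$ for all sufficiently
small $\eps > 0$.
\end{theo}

\begin{Proof}
Let $0 < t \leq 1$ and $R = 1 + th$. With $p$ and $\chi$ as in Section
\ref{s-upper}, put
$$
w(x) = W(x/R) \, p(x/R), \qquad u(x) = \chi(x) \, p(x/R) .
$$
The multiples of these functions $w$ again form a space of dimension $n$.
Below, $C$ denotes constants depending only on $n$.

By (\ref{trial}) and scaling, $\int (w')^2 dx \leq \gamma_n/R$. The product
$Vw^2$ vanishes outside the set $1 < |x| < R$, which has length $2th$, and on
this set $V \lesssim th$ and $|w| \lesssim th$. Thus
$$
Q_L(w) \leq \gamma_n/R + C t^4 h .
$$
Since $\chi = 1$ on the support of $w$, we have $\langle u,w \rangle = R$.
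Since $W(x) \leq W(x/R)$, we have $\int W u^2 dx \leq R$. As before
$Q_L(u) \lesssim h^{-1}$, so that $Q_M(u) \leq R + Ch^2$. Now
(\ref{rayleigh}), (\ref{dual}) and the inequality $R^{-2} \leq 1 - th/2$ give
$$
\gamma_{n,\eps}
\leq \frac{(\gamma_n/R + C t^4 h)(R + C h^2)}{R^2}
\leq \gamma_n - \frac{\gamma_n}{2} th + C (t^4 h + h^2) .
$$
Fix $t$ so small that $C t^3 \leq \gamma_n/4$ for the last constant $C$. The
claim follows with $\kappa_n = \gamma_n t/8$.
\end{Proof}

\begin{rem}
Theorem \ref{sharp} rules out the rate $\eps^2$ suggested by the computations
in \cite[Section 4.2]{GP}. Those were made with the mesh size $5 \cdot 10^{-3}$
and with $\eps \leq 10^{-4}$. In that range the boundary layer, of width
$\eps^{2/3} < 2.2 \cdot 10^{-3}$, is thinner than one cell. This may explain
the discrepancy, but we have not repeated the computations. For the operator
$L$ alone, an eigenvalue shift of exact order $\eps^{2/3}$ was already found
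in \cite[Remark 4.4]{GP}.
\end{rem}

\end{document}
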